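\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\Nilp}{\mathcal{N}\!\mathit{ilp}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
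\newcommand{\CU}{\mathcal{U}}
\newcommand{\LL}{\underline{\mathbb{L}}_0}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\dpl}{(\!(}
\newcommand{\dpr}{)\!)}
\newcommand{\whtimes}{\mathbin{\widehat{\times}}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Local $\BP$-shtukas and an elementary construction\\ of their Rapoport--Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Arasteh Rad and Hartl showed that Rapoport--Zink spaces for bounded local $\BP$-shtukas are formal schemes locally formally of finite type. We derive their theorem from two estimates for the pole order of a matrix of Laurent series. One comes from row and column operations, the other from iterating the Frobenius. The proof uses neither Bruhat--Tits buildings nor the algebraization of formal families of shtukas. It extends to non-reductive groups and to arbitrary framing objects. We also show by examples that two properties of bounds, which the original proof uses tacitly, cannot be dropped.

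\medskip\noindent
{\it Mathematics Subject Classification (2020)\/}: 11G09, (14L05, 14M15)
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\BF$ be a finite field and let $\BP$ be a smooth affine group scheme over $\BF\dbl z\dbr$ with generic fiber $P$. A \emph{local $\BP$-shtuka} is a torsor under the positive loop group $L^+\BP$, with a Frobenius structure $\tau$ on the induced torsor under the loop group $LP$. In equal characteristic these objects take the place of $p$-divisible groups. Fix one of them, $\LL=(L^+\BP,b\sigma)$, and a bound $\hat Z$ for the poles of $\tau$. The \emph{Rapoport--Zink functor} $\CM$ classifies local $\BP$-shtukas bounded by $\hat Z$ together with a quasi-isogeny to $\LL$. The main theorem of Arasteh Rad and Hartl \cite[Theorem~4.18]{AH} concerns connected reductive $P$ and decent $b$. It says that $\CM$ is a separated formal scheme, locally formally of finite type, whose reduced subscheme is the affine Deligne--Lusztig variety $X_Z(b)$. We give a short proof of this result; see Theorem~\ref{ThmMain}.

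The argument in \cite{AH} descends from that of Rapoport and Zink \cite[Theorem~2.16]{RZ} for $p$-divisible groups, by way of Hartl and Viehmann \cite[Theorem~6.3]{HV}. Li-Huerta \cite[\S\,2]{LH} adapts it to several legs, and Bartling and Hoff \cite{BH} keep its outline in their treatment of displays. One sees quickly that $\CM$ is an ind-scheme, and two difficulties remain. The first is to find quasi-compact open neighborhoods. In \cite{AH} this rests on the finiteness theorem of Rapoport and Zink for Bruhat--Tits buildings \cite{RZ2} and on Landvogt's embedding theorem \cite{Lan}. Hamacher and Viehmann \cite{HaV}, who treat the reduced subscheme, use the work of Cornut and Nicole \cite{CN} on buildings. The second difficulty is to show that these neighborhoods are noetherian and adic. For this purpose \cite{AH} forms a double system of completions, algebraizes a formal family of shtukas, and applies the criterion \cite[Proposition~2.5]{RZ}.

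For the first difficulty we retain from Rapoport and Zink the idea of covering by balls with rational centers, in a form close to \cite[\S\,5]{HaV}. However, the centers need not lie in $\CM$, or even in the affine flag variety of $\BP$. Lattices in a faithful representation serve equally well. So we only need a statement about $\GL_r$, a variant of \cite[Proposition~2.18]{RZ}, and we prove it by Gaussian elimination in Lemma~\ref{LemmaGauss}. Passing to triangular matrices is a familiar device for affine Deligne--Lusztig varieties; compare \cite{GHKR}. For the second difficulty we use the effective rigidity of quasi-isogenies in Lemma~\ref{LemmaFrob}. Up to the constant this estimate is in \cite[\S\,2.3]{LH}; see also \cite[Proposition~3.9]{HV}. We observe that it suffices by itself, because it shows that each infinitesimal neighborhood of the reduced subscheme is locally of finite type. Both lemmas are proved in full. The general results on which the proof relies are listed in Section~\ref{SectLoops}, and no result of \cite{AH} is among them.

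The statement of the theorem needs one caution. Taken literally, \cite[Definition~4.8]{AH} admits degenerate bounds for which two of its assertions are false; see Chapter~\ref{ChapExamples}. The proof in \cite{AH} tacitly excludes these bounds through the properties (B1) and (B2) of Remark~\ref{RemTacit}. We prove each of the two assertions under the corresponding property, and all other assertions for every bound.

\subsection{Notation and Conventions}

We use the following symbols.
\begin{tabbing}
$L^+\BP(A):=\BP(A\dbl z\dbr)$\quad \=\kill
$\BF$ \> a finite field, of cardinality $q$,\\[1mm]
$\BP$, $P$ \> a smooth affine group scheme over $\BF\dbl z\dbr$ and its generic fiber,\\[1mm]
$L^+\BP(A):=\BP(A\dbl z\dbr)$ \> the positive loops over an $\BF$-algebra $A$,\\[1mm]
$LP(A):=P(A\dpl z\dpr)$ \> the loops over $A$,\\[1mm]
$\Fl:=LP/L^+\BP$ \> the quotient sheaf, called the affine flag variety,\\[1mm]
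$\Gr$ \> the affine flag variety of $\GL_r$,\\[1mm]
$\sigma$ \> the $q$-Frobenius, which acts on $A\dpl z\dpr$ through the coefficients,\\[1mm]
$\Nilp_R$ \> the schemes over an $\BF\dbl\zeta\dbr$-algebra $R$ with $\zeta$ locally nilpotent.
\end{tabbing}
A subfunctor is \emph{closed} if its inclusion is representable by closed immersions. A formal scheme over $k\dbl\xi\dbr$ is \emph{locally formally of finite type} if it is adic and locally noetherian, with reduced subscheme locally of finite type over the field $k$.

\section{Local \texorpdfstring{$\BP$}{P}-Shtukas and the Affine Flag Variety}

This chapter fixes the definitions and expresses the Rapoport--Zink functor through loops.

\subsection{Loop Groups and Pole Orders}\label{SectLoops}

For $g\in\GL_r(A\dpl z\dpr)$ let $\nm{g}$ be the least integer $n\ge0$ such that $z^ng$ and $z^ng^{-1}$ have entries in $A\dbl z\dbr$. Then
\[
\nm{gh}\le\nm{g}+\nm{h},\qquad \nm{g^{-1}}=\nm{g},\qquad \nm{g}=0\iff g\in\GL_r(A\dbl z\dbr).
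\]
Applying a ring homomorphism $A\to A'$, such as $\sigma$, does not increase $\nm{g}$, and an injective one preserves it. We will use three standard facts.

\begin{itemize}
\item[(F1)] The condition $\nm{g}\le n$ defines a closed subfunctor $\Gr^{(n)}\subset\Gr$, which is a projective $\BF$-scheme \cite[\S\,1.1]{Zhu}.
\item[(F2)] The projection $LP\to\Fl$ has sections \'etale locally. There is a closed embedding of group schemes $\BP\hookrightarrow\GL_r$ for which $\Fl\to\Gr$ is a locally closed immersion. See \cite[Proposition~1.3, Theorem~1.4 and its proof]{PR} and \cite[Proposition~1.2.6]{Zhu}.
\item[(F3)] Let $Y_1\subset Y_2\subset\ldots$ be closed immersions of noetherian schemes with the same underlying space. Then $\varinjlim Y_e$ is a formal scheme. It is noetherian and adic if, for all $e\le e'$, the ideal of $Y_e$ in $Y_{e'}$ is the $e$-th power of the ideal of $Y_1$ \cite[10.6.3 and 10.6.4]{EGA}.
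\end{itemize}

We fix an embedding as in (F2) and regard loops as matrices. The preimage $\Fl^{(n)}\subset\Fl$ of $\Gr^{(n)}$ is a quasi-projective $\BF$-scheme. A morphism from a quasi-compact scheme to $\Fl$ is given by a matrix on an affine \'etale covering, so it factors through some $\Fl^{(n)}$.

\subsection{Bounds and the Rapoport--Zink Functor}

\begin{definition}
A \emph{local $\BP$-shtuka} over $S\in\Nilp_{\BF\dbl\zeta\dbr}$ is given by an $L^+\BP$-torsor $\CL_+$ on $S$, with induced $LP$-torsor $\CL$, and an isomorphism $\tau\colon\sigma^*\CL\to\CL$. A \emph{quasi-isogeny} $(\CL_+,\tau)\to(\CL'_+,\tau')$ is an isomorphism $\delta\colon\CL\to\CL'$ with $\delta\circ\tau=\tau'\circ\sigma^*\delta$.
\end{definition}

\begin{definition}[{\cite[Definitions~4.5 and 4.8]{AH}}]\label{DefBound}
(a) Let $R\subset\BF\dpl\zeta\dpr^{\rm alg}$ be a discrete valuation ring finite over $\BF\dbl\zeta\dbr$. Consider a closed ind-subscheme $\hat Z_R\subset\Fl\whtimes_\BF\Spf R$ which is left $L^+\BP$-stable and whose special fiber is a quasi-compact scheme. A \emph{bound} $\hat Z$ is such a $\hat Z_R$, taken up to enlarging $R$. Its \emph{reflex ring} $R_{\hat Z}=\kappa\dbl\xi\dbr$ consists of the elements that lie in every $R$ carrying a representative and are fixed by every $\BF\dbl\zeta\dbr$-automorphism of $\BF\dpl\zeta\dpr^{\rm alg}$ preserving $\hat Z$. By Galois descent the special fiber of $\hat Z_R$ comes from a closed subscheme $Z\subset\Fl_\kappa$.

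\smallskip\noindent
(b) Let $\Spec A\in\Nilp_{R_{\hat Z}}$. A loop $h\in LP(A)$ is \emph{bounded by $\hat Z$} if its class in $\Fl(A\otimes_{R_{\hat Z}}R)$ lies in $\hat Z_R$. A local $\BP$-shtuka is \emph{bounded by $\hat Z$} if $\tau$ is given by such loops in local trivializations of $\CL_+$.
\end{definition}

Part (b) is independent of $R$ by faithful flatness, and of the trivializations by $L^+\BP$-stability. If $A=K$ is a field, reduction modulo the maximal ideal of $R$ shows that the class of a bounded loop lies in $Z(K)$.

\begin{remark}\label{RemTacit}
The proof in \cite{AH} uses two properties which are not listed in the definition.
\begin{itemize}
\item[(B1)] $\hat Z_R$ is $\zeta$-adic, that is, its reduction modulo $\zeta^e$ is a quasi-compact scheme for every $e\ge1$.
\item[(B2)] For a field $K\supset\kappa$, every loop with class in $Z(K)$ is bounded by $\hat Z$.
\end{itemize}
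The first enters in the proof of \cite[Lemma~4.23]{AH}, and it was later made an axiom in \cite[Definition~2.2]{HV2}. The second enters when the reduced subscheme is identified. It is automatic if $\hat Z$ has a representative over $R_{\hat Z}$. Both hold for all the bounds constructed in \cite[Examples~4.12--4.14]{AH}.

Under (B1) the reduction of $\hat Z_R$ modulo $\zeta^e$ maps to $\Fl^{(c_e)}$ for some integer $c_e$. Since $A\to A\otimes_{R_{\hat Z}}R$ is injective, this gives
\begin{equation}\label{EqCe}
\nm{h}\le c_e\qquad\text{if $h\in LP(A)$ is bounded by $\hat Z$ and $\zeta^e=0$ in $A$.}
\end{equation}
\end{remark}

\begin{definition}\label{DefRZ}
Let $\hat Z$ be a bound, $k\supset\kappa$ a field, $b\in LP(k)$, and $\LL:=(L^+\BP,b\sigma)$.

\smallskip\noindent
(a) For $S\in\Nilp_{k\dbl\xi\dbr}$ let $\CM(S)$ be the set of isomorphism classes of triples $(\CL_+,\tau,\bar\delta)$. Here $(\CL_+,\tau)$ is a local $\BP$-shtuka over $S$ bounded by $\hat Z$, and $\bar\delta$ is a quasi-isogeny from it to $\LL$ over the closed subscheme $V(\zeta)\subset S$.

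\smallskip\noindent
(b) The \emph{affine Deligne--Lusztig variety} $X_Z(b)$ is the reduced closed ind-subscheme of $\Fl_k$ whose points are the classes of those $g$ for which the class of $g^{-1}b\sigma(g)$ lies in $Z$.
\end{definition}

The next statement is routine; compare \cite[Theorem~4.4 and Proposition~4.11]{AH}. We include the usual proof.

\begin{proposition}\label{PropClosed}
$\CM$ is a closed subfunctor of $\Fl\whtimes_\BF\Spf k\dbl\xi\dbr$. The class of $g\in LP(A)$ lies in $\CM$ if and only if $g^{-1}b\sigma(g)$ is bounded by $\hat Z$.
\end{proposition}

\begin{proof}
Let $j\colon S_0\to S$ be a closed immersion whose ideal has vanishing $q$-th power. Then the Frobenius of $S$ is $j\circ\sigma'$, and that of $S_0$ is $\sigma'\circ j$, for a morphism $\sigma'\colon S\to S_0$. Hence a quasi-isogeny $\delta_0$ to $\LL$ over $S_0$ has exactly one lift to $S$, namely $b\circ\sigma'^*\delta_0\circ\tau^{-1}$. As $\zeta$ is locally nilpotent, $\bar\delta$ lifts uniquely to a quasi-isogeny $\delta$ over $S$.

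Now $\tau=\delta^{-1}\circ b\circ\sigma^*\delta$ is redundant. What remains is an $L^+\BP$-torsor with a trivialization $\delta$ of its $LP$-torsor, that is, a point of the quotient sheaf $\Fl$. Where $\CL_+$ is trivial, $\delta$ is a loop $g$ and $\tau$ is $h=g^{-1}b\sigma(g)$.

Closedness can be checked \'etale locally, so let $g\in LP(A)$. The preimage of $\hat Z_R$ under $h$ is defined by an ideal $J\subset A\otimes_{R_{\hat Z}}R$. Choose a basis of $R$ over $R_{\hat Z}$. Then $h$ becomes bounded over an $A$-algebra $A'$ precisely when the coordinates of all elements of $J$ vanish in $A'$.
\end{proof}

\section{Representability of the Rapoport--Zink Functor}

Assume now that $P$ is connected reductive and that $b$ is \emph{decent}. This means that for some $s\ge1$ the multiple $s\nu_b$ of the slope homomorphism of $b$ is a cocharacter and
\[
(b\sigma)^s=(s\nu_b)(z)\,\sigma^s .
\]
The operator $b\sigma$ preserves slopes and so commutes with $(s\nu_b)(z)$. It therefore commutes with $\sigma^s$, and $b\in LP(\BF_{q^s})$. As in \cite{AH}, we take for $k$ the finite field $\ell:=\kappa\cdot\BF_{q^s}$. Put $t:=[\ell:\BF]$ and $\varphi:=\sigma^t$.

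The matrix $b\,\sigma(b)\cdots\sigma^{t-1}(b)=(s\nu_b)(z)^{t/s}$ is the value of a cocharacter at $z$. Its minimal polynomial is thus a product of distinct factors $T-z^a$ with $a\in\BZ$, and so
\begin{equation}\label{EqDiag}
b\,\sigma(b)\cdots\sigma^{t-1}(b)=uDu^{-1}\quad\text{with}\quad u\in\GL_r(\ell\dpl z\dpr),\quad D=\diag(z^{a_1},\ldots,z^{a_r}).
\end{equation}

\begin{theorem}[Arasteh Rad--Hartl]\label{ThmMain}
Let $\BP$ be a smooth affine group scheme over $\BF\dbl z\dbr$ with connected reductive generic fiber, let $b$ be decent, and let $\hat Z$ be a bound.
\begin{itemize}
\item[\rm(a)] The functor $\CM$ is represented by a separated formal scheme over $\Spf\ell\dbl\xi\dbr$, and $X_Z(b)$ is a separated scheme locally of finite type over $\ell$.
\item[\rm(b)] Under {\rm(B1)} the formal scheme $\CM$ is locally formally of finite type.
\item[\rm(c)] Under {\rm(B2)} its reduced subscheme is $X_Z(b)$.
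\end{itemize}
\end{theorem}

We prepare the proof with three lemmas. The first two concern only $\GL_r$.

\begin{lemma}\label{LemmaGauss}
Let $D=\diag(z^{a_1},\ldots,z^{a_r})$ and let $\Gamma$ be its centralizer in $\GL_r(\ell\dpl z\dpr)$. Let $K\supset\ell$ be a field and let $g\in\GL_r(K\dpl z\dpr)$ satisfy $\nm{g^{-1}D\varphi(g)}\le c$. Then $\nm{\gamma g}\le d_r:=(2^r-2)c$ for some $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Neither hypothesis nor conclusion changes if we multiply $g$ by $\Gamma$ on the left or by $\GL_r(K\dbl z\dbr)$ on the right. Column operations over $K\dbl z\dbr$ turn the last row of $g$ into $(0,\ldots,0,z^j)$, and a diagonal matrix in $\Gamma$ makes $j=0$. This settles the case $r=1$. For $r>1$ write $D=\diag(D',z^{a_r})$ and
\[
g=\begin{pmatrix}g'&x\\0&1\end{pmatrix},\qquad
g^{-1}D\varphi(g)=\begin{pmatrix}g'^{-1}D'\varphi(g')&\;g'^{-1}\bigl(D'\varphi(x)-z^{a_r}x\bigr)\\0&z^{a_r}\end{pmatrix}.
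\]
The diagonal blocks give $\nm{g'^{-1}D'\varphi(g')}\le c$ and $|a_r|\le c$. By induction we may assume $\nm{g'}\le d_{r-1}$, after multiplying $g$ by some $\diag(\gamma',1)\in\Gamma$. With $m:=d_{r-1}+2c$, the upper right block then gives
\[
z^{a_i-a_r}\varphi(x_i)-x_i\;\in\;z^{-m}K\dbl z\dbr\qquad\text{for all }i<r.
\]
If $a_i\ne a_r$, the two terms are zero or have different $z$-adic orders, so $x_i\in z^{-m}K\dbl z\dbr$. If $a_i=a_r$, the coefficients of $x_i$ in degrees below $-m$ are fixed by $\varphi$ and hence lie in $\ell$. We remove them by subtracting an $\ell\dpl z\dpr$-multiple of the last row from the $i$-th row. This operation belongs to $\Gamma$ because $a_i=a_r$, and it changes only $x_i$.

Now all $x_i$ lie in $z^{-m}K\dbl z\dbr$. The upper blocks of $g^{-1}$ are $g'^{-1}$ and $-g'^{-1}x$, so $\nm{g}\le d_{r-1}+m=d_r$.
\end{proof}

A set of points of $\Gr_\ell$ is open, or closed, if its intersection with every $\Gr^{(m)}_\ell$ is. Let $Y(b,c)$ be the set of points represented by matrices $g$, over fields, with $\nm{g^{-1}b\sigma(g)}\le c$.

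\begin{lemma}\label{LemmaCover}
Let $b\in\GL_r(\ell\dpl z\dpr)$ satisfy \eqref{EqDiag} and let $c\ge0$ be an integer. Then $\Gr_\ell$ is an increasing union of open subsets $W_n$ such that each $W_n\cap Y(b,c)$ is contained in some $\Gr_\ell^{(N)}$.
\end{lemma}

\begin{proof}
Put $d:=(2^r-2)tc$. By a \emph{ball} we mean a closed set $y\cdot\Gr_\ell^{(d)}=\{g:\nm{y^{-1}g}\le d\}$ with $y\in\GL_r(\ell\dpl z\dpr)$. It depends only on the class of $y$ in $\Gr(\ell)$. If it meets $\Gr_\ell^{(m)}$, this class lies in the finite set $\Gr^{(m+d)}(\ell)$. Hence every union of balls is closed.

The balls cover $Y(b,c)$. Indeed, if $h=g^{-1}b\sigma(g)$ satisfies $\nm{h}\le c$, then \eqref{EqDiag} gives
\[
\nm{(u^{-1}g)^{-1}D\,\varphi(u^{-1}g)}=\nm{h\,\sigma(h)\cdots\sigma^{t-1}(h)}\le tc,
\]
and Lemma~\ref{LemmaGauss} provides $\gamma\in\Gamma$ with $\nm{\gamma u^{-1}g}\le d$.

Let $W_n$ be the complement of the union of all balls disjoint from $\Gr_\ell^{(n)}$. It is open, increases with $n$, and contains $\Gr_\ell^{(n)}$. A point of $W_n\cap Y(b,c)$ lies in a ball that meets $\Gr_\ell^{(n)}$, and hence lies in $\Gr_\ell^{(n+2d)}$.
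\end{proof}

\begin{lemma}\label{LemmaFrob}
Assume {\rm(B1)}. Let $A$ be an $\ell\dbl\xi\dbr$-algebra and let $I\subset A$ be an ideal with $\xi\in I$ and $I^e=0$. If the class of $g\in LP(A)$ lies in $\CM$, then
\[
\nm{g}\;\le\;\nm{g\bmod I}+e\,(\nm{b}+c_e).
\]
\end{lemma}

\begin{proof}
The loop $h=g^{-1}b\sigma(g)$ satisfies $\nm{h}\le c_e$ by \eqref{EqCe}. Applying $\sigma^i$ to $g=b\,\sigma(g)\,h^{-1}$ gives $\nm{\sigma^i(g)}\le\nm{\sigma^{i+1}(g)}+\nm{b}+c_e$. Add these inequalities for $0\le i<e$. Since $q^e\ge e$, the homomorphism $\sigma^e\colon A\to A$ factors through $A/I$, and so $\nm{\sigma^e(g)}\le\nm{g\bmod I}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
(a) Choose $c$ with $Z\subset\Fl_\kappa^{(c)}$. Every point of $\CM$ lies in $X_Z(b)$, and $X_Z(b)$ maps into $Y(b,c)$. Fix $n$, and choose $N\ge1$ with $W_n\cap Y(b,c)\subset\Gr_\ell^{(N)}$ by Lemma~\ref{LemmaCover}. The preimage of $W_n$ in $X_Z(b)$ is then a reduced locally closed subscheme of $\Fl_\ell^{(N)}$, and hence quasi-projective.

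Let $\CU\subset\CM$ be the open preimage of $W_n$. By Proposition~\ref{PropClosed} it is the inductive limit of the quasi-projective $\ell$-schemes
\[
\CU^{(m)}:=\CU\cap\bigl(\Fl^{(m)}\times_\BF\Spec\ell\dbl\xi\dbr/(\xi^m)\bigr),\qquad m\ge N.
\]
By the choice of $N$ these have the same underlying space. So $\CU$ is a separated formal scheme by (F3). As $n$ grows, the preimages of $W_n$ form increasing open coverings of $X_Z(b)$ and of the sheaf $\CM$. This proves (a).

\smallskip\noindent
(b) We have to show that $\CU$ is noetherian and adic. Let $\CI_m$ be the nilradical of $\CU^{(m)}$, and for $e\ge1$ let $U_e^{(m)}\subset\CU^{(m)}$ be defined by $\CI_m^e$. The reduced scheme $U_1^{(m)}$ is independent of $m$ and maps to $\Fl^{(N)}$. Apply Lemma~\ref{LemmaFrob} to affine \'etale charts $\Spec A\to U_e^{(m)}$ on which the universal point lifts to a loop, with $I=\CI_mA$. It shows that
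\[
U_e^{(m)}\subset\CU^{(m_e)}\quad\text{for all $m\ge N$, where }m_e:=N+e\,(\nm{b}+c_e+1).
\]
For $m\ge m_e$ the ideal $\CI_m$ maps onto $\CI_{m_e}$, and therefore
\[
U_e^{(m)}=U_e^{(m)}\cap\CU^{(m_e)}=U_e^{(m_e)}=:U_e.
\]
The schemes $U_e$ are of finite type over $\ell$. By construction the ideal of $U_e$ in $U_{e'}$, for $e\le e'$, is the $e$-th power of the ideal of $U_1$. Each $\CU^{(m)}$ lies in some $U_e$, because $\CI_m$ is nilpotent. Hence $\CU=\varinjlim U_e$, and (F3) proves (b).

\smallskip\noindent
(c) Under (B2) the reduced closed ind-subschemes $\CM_{\rm red}$ and $X_Z(b)$ of $\Fl_\ell$ have the same points, so they are equal.
\end{proof}

The hypotheses on $P$ and $b$ served only to obtain \eqref{EqDiag}, and they can be removed. For $p$-divisible groups, decency was shown to be unnecessary in \cite{BH}.

\begin{corollary}
Theorem~\ref{ThmMain} holds, with $k$ in place of $\ell$, for every smooth affine $\BP$, every field $k\supset\kappa$ and every $b\in LP(k)$.
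\end{corollary}

\begin{proof}
Only the conclusion of Lemma~\ref{LemmaCover} has to be established for $\Gr_k$. By the Dieudonn\'e--Manin classification \cite[Theorem~2.4.5]{Lau} there is a $v\in\GL_r(k^{\rm alg}\dpl z\dpr)$ such that $b':=v^{-1}b\sigma(v)$ is a monomial matrix whose non-zero entries are powers of $z$. Some power $(b')^t$ is diagonal, so Lemma~\ref{LemmaCover} applies to $b'$ over $\BF_{q^t}$. Pull the resulting open sets back to $k^{\rm alg}$, where $Y(b,c)=v\cdot Y(b',c)$, and translate them by $v$. Their images under the open surjection $\Gr_{k^{\rm alg}}\to\Gr_k$ have the required property.
\end{proof}

\section{Two Degenerate Bounds}\label{ChapExamples}

This chapter is not needed for the proof. It shows that parts (b) and (c) of Theorem~\ref{ThmMain} fail if one assumes only Definition~\ref{DefBound}. In both examples $P=\BG_m$ and $b=1$.

\begin{example}[failure of (b) without (B1)]
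Let $\BP=\Spec\BF\dbl z\dbr[T,(1+zT)^{-1}]$ be the smooth model of $\BG_m$ with $L^+\BP(A)=1+zA\dbl z\dbr$. Let $\Lambda(A)$ be the group of polynomials $w=1+\sum_{i\ge1}w_iz^{-i}$ with nilpotent $w_i\in A$. The decomposition of units of $A\dpl z\dpr$ from \cite{CC} identifies $\BZ\times\BG_m\times\Lambda$ with $\Fl$ via $(n,x,w)\mapsto z^nxw$, and $L^+\BP$ acts trivially. The equations
\[
n=0,\qquad w_i=\zeta\,(x-1)^i\quad\text{for all }i\ge1
\]
define a bound over $\BF\dbl\zeta\dbr$ with special fiber $\BG_m$.

The map $w\mapsto w^{-1}\sigma(w)$ is bijective on $\Lambda(A)$, since each $w$ is sent to $1$ by a power of $\sigma$. Hence the open and closed part $n=0$ of $\CM$ is the functor
\[
A\longmapsto\bigl\{\,x\in A^\times:\ \zeta\,(x^{q-1}-1)^i=0\text{ for some }i\,\bigr\}.
\]
Its fiber over $\zeta=0$ is the scheme $\BG_m$. If it were a locally noetherian adic formal scheme, then $\zeta$ would generate an ideal of definition, and the locus $\zeta^2=0$ would be a quasi-compact scheme. A single exponent $i$ would then work for all $A$ with $\zeta^2=0$. The ring $A=\BF[\zeta,x^{\pm1}]/\bigl(\zeta^2,\zeta(x^{q-1}-1)^{i+1}\bigr)$ contradicts this.
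\end{example}

\begin{example}[failure of (c) without (B2)]
Let $q$ be odd, $\BP=\BG_m$, and $R=\BF\dbl\pi\dbr$ with $\pi^2=\zeta$. Let $\hat Z_R$ be the base point of $\Fl$, placed over $\Spec R/(\pi)$. This bound is Galois invariant, so its reflex ring is $\BF\dbl\zeta\dbr$. For $A\ne0$ the element $\pi$ is non-zero in $A\otimes_{\BF\dbl\zeta\dbr}R$. Thus no loop over $A$ is bounded by $\hat Z$, and $\CM$ is empty. But $X_Z(1)$ contains the base point.
\end{example}

\end{document}
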